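\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rbar}{\overline{r}}
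\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\tom}{\widetilde{\omega}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Mod $p$ local-global compatibility in the ordinary case]{A short proof of mod $p$ local-global compatibility for $\GL_n(\Q_p)$ in the ordinary case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80, 11F33}

\begin{abstract}
Let $n>2$, let $F$ be a CM field in which $p$ splits completely, and let $\rbar$ be an $n$-dimensional automorphic mod $p$ Galois representation of $F$ that is ordinary and generic at a place $w\mid p$. Park and Qian showed, under a hypothesis on Serre weights, that each Fontaine--Laffaille parameter of $\rbar$ at $w$ is an explicit multiple of the ratio of two Jacobi sum operators on mod $p$ automorphic forms. We give a short proof of their theorem, with the same operators and constants and under slightly weaker hypotheses. The Galois side reduces to two minors of a Kisin module, the identity between the operators to a computation in $\GL_2$, and their non-vanishing to a leading term argument in an algebraic representation.
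\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

No mod $p$ Langlands correspondence is known for $\GL_n(\Q_p)$ when $n>2$, but there are global candidates. Let $F$ be a CM field in which $p$ splits completely, $w$ a place above $p$, and $\rbar:G_F\to\GL_n(\overline{\F}_p)$ an automorphic Galois representation. The mod $p$ automorphic forms on a definite unitary group with the Hecke eigenvalues of $\rbar$ form a smooth representation $\Pi(\rbar)$ of $\GL_n(F_w)=\GL_n(\Q_p)$. A first test of this candidate is the following.

\begin{conj}
One can recover $\rbar|_{G_{F_w}}$ from $\Pi(\rbar)$.
\end{conj}

Breuil--Diamond \cite{BD} introduced the method of reading extension classes from group algebra operators, for $\GL_2$. It was carried over to $\GL_3(\Q_p)$ by Herzig--Le--Morra \cite{HLM} and Le--Morra--Park \cite{LMP}, to generic ordinary representations in any dimension by Park--Qian \cite{PQ}, and to $\mathrm{GSp}_4(\Q_p)$ by Enns--Lee \cite{EL}. Scholze \cite{Sch} treated $\GL_2$ by a different method. Le--Le Hung--Morra--Park--Qian \cite{LLMPQ} proved the conjecture for all sufficiently generic Fontaine--Laffaille representations. Their proof needs Taylor--Wiles hypotheses, the modularity of extremal weights and a long combinatorial study of invariant functions, and it uses other types than the one below.

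In this paper we reprove the main theorem of \cite{PQ}, which is Theorem~\ref{main} below. The statement, the type, the operators and the division into three local results are due to Park and Qian. Our contribution is a short proof of each local result and of the passage to the global one. No result of \cite{PQ} is used. References to \cite{PQ} are to the version of December 2017.

\subsection{Local Galois side}\label{intro galois}
Let $E/\Q_p$ be a sufficiently large finite extension, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Let $\omega$ be the mod $p$ cyclotomic character and $\tom$ its Teichm\"uller lift. Rows, columns and coordinates of weights are indexed by $0,\dots,n-1$.

Let $\rhobar_0:G_{\Q_p}\to\GL_n(\F)$ be upper-triangular and maximally non-split (that is, uniserial), with diagonal characters $\overline\chi_{n-1},\dots,\overline\chi_0$ from the top down. We assume that $\overline\chi_i=\omega^{c_i+i}$ on inertia and that $\rhobar_0$ is \emph{generic}:
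$$c_{i+1}-c_i\geq n,\qquad c_{n-1}-c_0\leq p-1-n.$$
The contravariant Fontaine--Laffaille module of $\rhobar_0\otimes\omega^{-c_0}$ has a basis $e_0,\dots,e_{n-1}$, with $e_i$ in filtration degree $c_i-c_0+i$, in which its Frobenius is an upper-triangular matrix $\Phi$ (cf.\ \cite[\S2.1]{HLM}).

Fix $0\leq j_0<j_0+1<i_0\leq n-1$, and put $d=i_0-j_0-1$ and $\Sigma=\{j_0+1,\dots,i_0-1\}$. Let $\Phi'$ be the submatrix of $\Phi$ with rows $j_0,\dots,i_0-1$ and columns $j_0+1,\dots,i_0$. We assume
\begin{equation}\label{FLhyp}
\Phi_{j_0i_0}\neq0\quad\text{and}\quad\det\Phi'\neq0.
\end{equation}
The \emph{Fontaine--Laffaille parameter} is then
$$\FL^{i_0,j_0}(\rhobar_0)=(-1)^d\det\Phi'/\Phi_{j_0i_0}\in\F^\times.$$
Write $\epsilon_i$ for the standard basis of $\Z^n$, and put
$$\theta=\epsilon_{j_0}-\epsilon_{i_0},\qquad\mu^\square=(-c_0,\dots,-c_{n-1}),\qquad a=\mu^\square+d\theta.$$
Our second standing assumption is
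\begin{equation}\label{gen}
2n-1\leq a_i-a_j\leq p-(2n-1)\qquad\text{for all }i<j.
\end{equation}

Let $K=\Q_p(\zeta_p)=\Q_p(\sqrt[p-1]{-p})$ and $\Delta=\Gal(K/\Q_p)$. A lift $\rho:G_{\Q_p}\to\GL_n(\cO)$ of $\rhobar_0$ is \emph{of type $a$} if it is crystalline over $K$, has Hodge--Tate weights $0,-1,\dots,-(n-1)$, and $\mathrm{D}_{\mathrm{cris}}(\rho^\vee|_{G_K})\cong\bigoplus_i\tom^{a_i}$ under $\Delta$. We then write $\phi_i$ for the Frobenius eigenvalue on the $\tom^{a_i}$-line, and
$$C(\phi)=\prod_{t\in\Sigma}p^{-t}\phi_t.$$

\begin{theo}\label{galois}
For every lift of type $a$, the element $C(\phi)$ is a unit, and it reduces to $\FL^{i_0,j_0}(\rhobar_0)$.
\end{theo}

The proof in \cite[\S3]{PQ} classifies Breuil modules and filtrations of strongly divisible modules, and shows that certain lifts are reducible. We write down the Kisin module of $\rho$ modulo $\varpi$ and compare two minors. Uniqueness of the mod $p$ Kisin module of a generic type goes back to \cite{LLLM,LLL}. For earlier computations of Frobenius eigenvalues from Kisin matrices, see \cite{LLMPQ,EL,Lee}.

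\subsection{Local automorphic side}\label{intro auto}
Let $G=\GL_n$, with upper-triangular Borel subgroup $B=TU$. Let $P=LN\supseteq B$ be the parabolic subgroup whose Levi factor has one block in positions $j_0,\dots,i_0$ and all other blocks of size one. Put $U_L=U\cap L$ and $B_L=B\cap L$, and let $w_L$ be the longest permutation matrix in $L$. We use four permutations of $a$. They agree with $a$ outside the block, and on the block they are
\begin{align*}
\mu&=(a_{i_0-1},\dots,a_{j_0+1},\,a_{j_0},\,a_{i_0}),&
\mu^0&=(a_{j_0},\,a_{i_0-1},\dots,a_{j_0+1},\,a_{i_0}),\\
\mu'&=(a_{j_0},\,a_{i_0},\,a_{i_0-1},\dots,a_{j_0+1}),&
\lambda&=(a_{i_0},\,a_{j_0+1},\dots,a_{i_0-1},\,a_{j_0}).
\end{align*}

Let $[\,\cdot\,]$ denote the Teichm\"uller lift. For integers $\underline l=(l_t)_{j_0\leq t<i_0}$, none divisible by $p-1$, define the Jacobi sum operator
$$S_{\underline l}=\sum_{u\in U_L(\F_p)}\Big(\prod_t[u_{t,t+1}]^{l_t}\Big)\,u\,w_L\in\Z_p[L(\F_p)],$$
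where $[0]^{l_t}=0$. Put $k=p-1+d-(a_{j_0}-a_{i_0})$. Let $\cS$, $\cS'$ and $\cS^0$ be the operators with
$$l_t=k+a_{j_0}-a_t,\qquad l_t=k+a_{t+1}-a_{i_0},\qquad l_t=k,$$
respectively. By \eqref{gen}, all these exponents lie in $[1,p-2]$. Let $\Xi\in L(\Q_p)$ be equal to $\left(\begin{smallmatrix}0&1_2\\p1_d&0\end{smallmatrix}\right)$ on the block and to the identity elsewhere. Finally, put
$$\varepsilon=\prod_{t\in\Sigma}(-1)^{a_t-a_{i_0}},\qquad
\cP=\prod_{t\in\Sigma}\prod_{j=0}^{d-1}\frac{a_t-a_{j_0}+j}{a_{i_0}-a_t+j}\in\Z_p^\times.$$

Given $\phi\in(E^\times)^n$, let $\psi_i:\Q_p^\times\to E^\times$ be the character with $\psi_i|_{\Z_p^\times}=\tom^{a_i}$ and $\psi_i(p)=\phi_i$. Let $\Pi_\phi$ be the normalized induction of $\bigotimes_i\psi_i$, twisted by $|\det|^{(n-1)/2}$. The $\psi_i$ are distinct on $\Z_p^\times$, so $\Pi_\phi$ is irreducible and independent of their order \cite{BZ}. Let $I(1)$ be the pro-$p$ Iwahori subgroup.

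\begin{theo}\label{identity}
There is $\delta\in\Z_p^\times$, congruent to $\varepsilon\cP$ modulo $p$, with the following property. For every $x\in\Pi_\phi^{I(1),\mu}$ there is $x'\in\Pi_\phi^{I(1),\mu'}$ which has the same image as $\Xi x$ in $(\Pi_\phi)_{N^-(\Q_p)}$ and satisfies
$$\cS'x'=\delta\,C(\phi)\,\cS x.$$
\end{theo}

In \cite[\S4.7]{PQ} the constant comes from an exponential sum in $2d$ variables. Here it comes from one formula for $\GL_2$. That formula appears modulo $p$ in \cite[\S4.5]{PQ}, as do $\mu^0$ and $\cS^0$.

\begin{theo}\label{nonvanishing}
Let $V$ be an $\F[G(\F_p)]$-module having $F(\mu^\square)$ or $F(\lambda)$ as a Jordan--H\"older factor. If $V$ is generated by $x\in V^{U(\F_p),\mu}$, then $\cS x\neq0$. If $V$ is generated by $x'\in V^{U(\F_p),\mu'}$, then $\cS'x'\neq0$.
\end{theo}

The main simplification is in this step. In \cite{PQ} it takes a multiplicity one theorem, a long recursion in the group algebra, and a study of lattices (\S\S4.4--4.6 and 5.4--5.6 there). We map to an \emph{algebraic} representation that is injective for $G(\F_p)$. There the generator becomes a weight vector. It is then enough to see that one weight component of the Jacobi sum is non-zero, and for this the Lie algebra suffices.

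\subsection{Mod $p$ local-global compatibility}\label{intro global}
We use the global setting of \cite{PQ}, recalled in Section~\ref{forms}. It provides a smooth $\cO[G(\Q_p)]$-module $M$ of automorphic forms, localized at the maximal ideal $\fm$ attached to $\rbar$, with $\Pi(\rbar)=M_\F[\fm]$. Let $W_w(\rbar)$ be the set of Serre weights of $\rbar$ at $w$.

A non-zero $x\in\Pi(\rbar)^{I(1),\mu}$ is \emph{primitive} if it lifts to $M^{I(1),\mu}[\fp]$ for a minimal prime $\fp$ of the Hecke algebra of $M^{I(1),\mu}$. A vector $x'\in\Pi(\rbar)^{I(1),\mu'}$ is \emph{connected} to $x$ if there are lifts $\widehat x\in M^{I(1),\mu}$ and $\widehat x'\in M^{I(1),\mu'}$ such that $\widehat x'$ and $\Xi\widehat x$ have the same image in $(M_E)_{N^-(\Q_p)}$.

\begin{theo}[Park--Qian]\label{main}
Let $\rbar:G_F\to\GL_n(\F)$ be absolutely irreducible and automorphic, with $\rbar|_{G_{F_w}}\cong\rhobar_0$ satisfying \eqref{FLhyp} and \eqref{gen}. Put $\pi=\Ind_{B(\F_p)}^{G(\F_p)}\mu$, and assume
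\begin{equation}\label{weights}
\{F(\mu^\square)^\vee\}\subseteq W_w(\rbar)\cap\JH(\pi^\vee)\subseteq\{F(\mu^\square)^\vee,F(\lambda)^\vee\}.
\end{equation}
Then $\Pi(\rbar)^{I(1),\mu}$ contains a primitive vector. Every primitive vector $x$ has a connected vector $x'\in\Pi(\rbar)^{I(1),\mu'}$ such that
$$\cS'x'=\varepsilon\,\cP\cdot\FL^{i_0,j_0}(\rhobar_0)\cdot\cS x\neq0.$$
\end{theo}

\begin{rema}
This contains the theorem of \cite[\S1.4 and \S5.7]{PQ}, where \eqref{weights} is also a hypothesis. Our $\mu,\mu',\lambda,\cS,\cS',\Xi,\varepsilon,\cP$ are their $\mu^{i_1,j_1}$, $\mu^{i_1,j_1,\prime}$, $\mu^{\square,i_1,j_1}$, $\cS^{i_1,j_1}$, $\cS^{i_1,j_1,\prime}$, $\Xi^{i_1,j_1}$, $\varepsilon^{i_1,j_1}$, $\cP_{i_1,j_1}$.

They assume that the subquotient of $\rhobar_0$ in positions $j_0,\dots,i_0$ is Fontaine--Laffaille generic. This requires several minors of $\Phi$ to be non-zero, among them the two in \eqref{FLhyp}. It also requires $c_{n-1}-c_0<p-3n+4$ when $d=n-2$. Together with the genericity of $\rhobar_0$, this gives $0<a_i-a_j<p$ for $i<j$, whatever $d$ is.

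They further assume that $\lambda$ is $2n$-generic: the differences of its entries have distance more than $2n$ from $p\Z$. Replacing $\lambda$ by its $p$-restricted representative changes these differences by at most $2$ modulo $p$ (see Section~\ref{proof nonvanishing}). So \eqref{gen} holds for either choice of representative.
\end{rema}

The same arguments give the following consequence. As we recall it, the published revision of \cite{PQ} already replaces connected vectors by a formula inside $\Pi(\rbar)$, and we claim no novelty for the statement.

\begin{coro}\label{determines}
Assume, for every pair $(i_0,j_0)$, the hypotheses of Theorem~\ref{main} and the condition $\FL^{i_0,j_0}(\rhobar_0)\neq\prod_{t\in\Sigma}\Phi_{tt}$, which is also part of Fontaine--Laffaille genericity. Then the $\F[G(\Q_p)]$-module $\Pi(\rbar)$ determines $\rhobar_0$ up to isomorphism.
\end{coro}

\subsection{Notation}
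The cyclotomic character has Hodge--Tate weight $-1$, and the reciprocity map sends uniformizers to geometric Frobenius elements. A superscript $-$ denotes an opposite subgroup or subalgebra. We write $\fn$ for the Lie algebra of $U$, $E_{ij}$ for the matrix units, $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for the simple roots, and $s_i$ and $w_0$ for the simple and the longest permutation matrices. Put $\eta=(n-1,\dots,1,0)$. Weights are partially ordered in the usual way.

A weight $\nu$ defines a character of $T(\F_p)$, which we take with Teichm\"uller values in characteristic zero. We write $V^{H,\nu}$ for the $\nu$-eigenspace in $V^H$. The simple module with $p$-restricted highest weight $\kappa$ is $F(\kappa)$, and $F(\lambda)$ is defined by a $p$-restricted weight congruent to $\lambda$ modulo $p-1$. Operators in $\Z_p[G(\F_p)]$ act on vectors fixed by the kernel of $G(\Z_p)\to G(\F_p)$. The symbol $\Ind$ denotes unnormalized induction.

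\section{Integral $p$-adic Hodge theory: recollections}

This section states the two standard results that we need. Put $e=p-1$, $\fS=\cO[[u]]$ and $v=u^e$. Let $\varphi$ and $g\in\Delta$ act $\cO$-linearly by $\varphi(u)=u^p$ and $g(u)=\tom(g)u$. For $m\in\Z^n$ write $u^m=\diag(u^{m_i})$, and likewise $v^m$. The $j$-th column of the matrix of $\varphi$ is the image of the $j$-th basis vector.

\subsection{\'Etale $\varphi$-modules and Fontaine--Laffaille modules}
Restrict to the Galois group of $\Q_p((-p)^{1/p^\infty})$ and apply Fontaine's anti-equivalence. This attaches to an $\F$-representation $\rhobar$ of $G_{\Q_p}$ an \'etale $\varphi$-module $\cM(\rhobar)$ over $\F((u))$ with a semilinear action of $\Delta$.

\begin{prop}[{\cite[\S2.2 and Appendix A]{HLM}}]\label{FLetale}
In a suitable $\Delta$-invariant basis $(\mathfrak e_i)$ of $\cM(\rhobar_0)$, the matrix of $\varphi$ is $\Phi\cdot\diag(v^{c_i+i})$.
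\end{prop}

The reference gives $\diag(v^{c_i-c_0+i})\,\Phi$ for $\rhobar_0\otimes\omega^{-c_0}$. Twisting back multiplies this by $v^{c_0}$, and the constant change of basis $\Phi^{-1}$ exchanges the two factors.

\subsection{Kisin modules with descent data}

\begin{theo}[{\cite{Kis}; see \cite[\S5]{CL} for coefficients and descent data}]\label{kisin}
Let $\rho:G_{\Q_p}\to\GL_n(\cO)$ be crystalline over $K$, with Hodge--Tate weights $0,\dots,-(n-1)$. There is a free $\fS$-module $\fM$ of rank $n$, with commuting semilinear actions of $\varphi$ and $\Delta$, such that:
\begin{enumerate}
\item $\fM\otimes_\fS\F((u))\cong\cM(\rhobar)$ and $(\fM/u\fM)[1/p]\cong\mathrm{D}_{\mathrm{cris}}(\rho^\vee|_{G_K})$, compatibly with $\varphi$ and $\Delta$;
\item the cokernel of $\varphi^*\fM\to\fM$ is killed by $(v+p)^{n-1}$, and after inverting $p$ it is isomorphic to $\bigoplus_{i=0}^{n-1}\fS[1/p]/(v+p)^i$.
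\end{enumerate}
\end{theo}

The rings $\fS/(v+p)^m$ have no $p$-torsion and no $u$-torsion. So (2) has the following consequence: if an element of $\fS$ is a power of $u$ times a $t\times t$ minor of the matrix of $\varphi$, then it is divisible by $(v+p)^{\binom t2}$ in $\fS$.

\section{Local Galois side}\label{sec galois}

In this section we prove Theorem~\ref{galois}. Let $\rho$ be a lift of type $a$, and $\fM$ its Kisin module. From \eqref{gen} we use only
\begin{equation*}\tag{$*$}
n\leq a_i-a_j\leq e-n\qquad(i<j).
\end{equation*}

\subsection{The Kisin module modulo $\varpi$}
Put $r_i=c_i+i+a_i$. Thus $r_{j_0}=i_0-1$, $r_{i_0}=j_0+1$, and $r_i=i$ otherwise.

\begin{lemm}\label{matrix}
In a suitable basis of $\fM$ the matrix of $\varphi$ is $u^{-a}Au^a$, where $A\in\mathrm M_n(\cO[[v]])$ is lower-triangular modulo $v$, $A_{ii}(0)=\phi_i$, and $A\equiv\Phi v^r\pmod\varpi$.
\end{lemm}

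\begin{proof}
The group $\Delta$ acts on $\mathfrak f_j=u^{a_j}\mathfrak e_j\in\cM(\rhobar_0)$ by $\omega^{a_j}$. By Proposition~\ref{FLetale}, the matrix of $\varphi$ in the basis $\mathfrak f$ is $Z_0=u^{-a}\Phi v^ru^a$. Now $\Phi$ is upper-triangular, $r_j\geq1$ for $j>0$, and $r_i\leq n-2$ for $i<n-1$. Hence $Z_0$ and $v^{n-1}Z_0^{-1}$ have entries in $\F[[u]]$.

Since $|\Delta|$ is prime to $p$, the lattice $\fM/\varpi\subset\cM(\rhobar_0)$ also has a basis on which $\Delta$ acts by the $\omega^{a_j}$. Write it as $\mathfrak fX$, and let $Z$ be the matrix of $\varphi$ in it. Then $Z$ and $v^{n-1}Z^{-1}$ are integral, and
$$\varphi(X)=Z_0^{-1}XZ,\qquad X_{ij}\in u^{a_j-a_i}\F((v)).$$
Let $m$ be the least $u$-adic valuation of an entry of $X$. The first relation gives $pm\geq m-(n-1)e$, so $m\geq-(n-1)$. The second relation and $(*)$ then force $m\geq0$. The same argument applies to $X^{-1}$. So $\mathfrak f$ is a basis of $\fM/\varpi$.

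Lift $\mathfrak f$ to a basis of $\Delta$-eigenvectors of $\fM$, and write the matrix of $\varphi$ as $u^{-a}Au^a$. The entry $A_{ij}$ is $\Delta$-invariant and lies in $u^{a_i-a_j}\fS$. Hence it lies in $\cO[[v]]$, and in $v\cO[[v]]$ if $i<j$. Reducing modulo $u$ gives $A_{ii}(0)=\phi_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{galois}}
Take the upper left $i_0\times i_0$ corner of $A$, and replace its column $j_0$ by $(v^{-1}A_{i,i_0})_{i<i_0}$. Call the result $A^\sharp\in\mathrm M_{i_0}(\cO[[v]])$, and let $D_t$ be its upper left $t\times t$ minor. At $v=0$, the columns of $A^\sharp$ indexed by $\Sigma$ vanish above the diagonal. Therefore
\begin{equation}\label{minors}
D_{i_0}(0)=D_{j_0+1}(0)\prod_{t\in\Sigma}\phi_t.
\end{equation}
Since $r_{i_0}-1=j_0$, every column $j$ of $A^\sharp$ is congruent modulo $\varpi$ to $v^j$ times a constant vector. So $D_t\equiv b_tv^{\binom t2}$ with $b_t\in\F$, and
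$$b_{j_0+1}=\Phi_{j_0i_0}\prod_{i<j_0}\Phi_{ii},\qquad b_{i_0}=(-1)^d\det\Phi'\prod_{i<j_0}\Phi_{ii}.$$
Both are non-zero by \eqref{FLhyp}. As noted after Theorem~\ref{kisin}, $D_t$ is divisible by $(v+p)^{\binom t2}$. The quotient reduces to $b_t$, so $p^{-\binom t2}D_t(0)$ lies in $\cO$ and reduces to $b_t$. Since $\binom{i_0}2-\binom{j_0+1}2=\sum_{t\in\Sigma}t$, equation \eqref{minors} shows that $C(\phi)$ is a unit with reduction $b_{i_0}/b_{j_0+1}=\FL^{i_0,j_0}(\rhobar_0)$.\qed

\begin{rema}\label{principal}
The same argument, applied to the upper left minors of $A$ itself, shows that $\prod_{i<t}p^{-i}\phi_i$ reduces to $\prod_{i<t}\Phi_{ii}$ for $t\leq j_0$. Lemma~\ref{matrix} also holds for lifts of type $\mu^\square$, with $r_i=i$ for all $i$, because $\mu^\square$ satisfies $(*)$. For such lifts the congruence holds for all $t\leq n$. This remark is needed only for Corollary~\ref{determines}.
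\end{rema}

\section{Local automorphic side}

In this section we prove Theorems~\ref{identity} and~\ref{nonvanishing}. Both proofs start by relating $\cS$ and $\cS'$ to $\cS^0$.

\subsection{Jacobi sums and intertwining operators}
Let $V$ be a $\Z_p[L(\F_p)]$-module, and write $V^\nu=V^{U_L(\F_p),\nu}$. For $j_0\leq r<i_0$, the usual intertwining operator
$$\tau_r=\sum_{y\in\F_p}(1+yE_{r,r+1})s_r$$
maps $V^\nu$ to $V^{s_r\nu}$. Put $r^*=i_0+j_0-1-r$, so that $w_LE_{r+1,r}w_L=E_{r^*,r^*+1}$. Let $\mathbf J(m,l)=\sum_{z\neq0,1}[z]^m[1-z]^l$.

\begin{lemm}\label{rank one}
Let $x\in V^\nu$ and $m=\nu_{r+1}-\nu_r$. Let $\underline l'$ be obtained from $\underline l$ by adding $m$ to $l_{r^*}$, and assume that $p-1$ divides no entry of $\underline l$ or $\underline l'$. Then
$$S_{\underline l}\,\tau_rx=(-1)^{\nu_{r+1}}\,\mathbf J(m,l_{r^*})\,S_{\underline l'}\,x.$$
\end{lemm}

\begin{proof}
Write $l=l_{r^*}$. The term $y=0$ of $\tau_r$ contributes nothing, because $w_Ls_rx$ is fixed by $1+\F_pE_{r^*,r^*+1}$ and $\sum_z[z]^l=0$. For $y=z^{-1}$ we use
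$$\begin{pmatrix}z^{-1}&1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\z&1\end{pmatrix}\begin{pmatrix}z^{-1}&1\\0&-z\end{pmatrix},$$
which gives
$$w_L(1+z^{-1}E_{r,r+1})s_rx=(-1)^{\nu_{r+1}}[z]^m(1+zE_{r^*,r^*+1})w_Lx.$$
Absorb the unipotent factor into the summation variable $u$ of $S_{\underline l}$. With $b=u_{r^*,r^*+1}$, this replaces $[b]^l$ by $\sum_{z\neq0}[z]^m[b-z]^l=\mathbf J(m,l)[b]^{l+m}$. Both sides of this last equality vanish when $b=0$.
\end{proof}

Put $\tau=\tau_{i_0-2}\cdots\tau_{j_0+1}\tau_{j_0}$ and $\tau'=\tau_{j_0+1}\tau_{j_0+2}\cdots\tau_{i_0-1}$. Starting from $\mu^0$, the first moves $a_{j_0}$ to the right past the $a_t$ with $t\in\Sigma$, and the second moves $a_{i_0}$ to the left past them. So they map $V^{\mu^0}$ to $V^\mu$ and to $V^{\mu'}$.

\begin{prop}\label{reduction}
There are $\gamma,\gamma'\in\Z_p^\times$, independent of $V$, with $\gamma'/\gamma\equiv\varepsilon\cP\pmod p$ and
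$$\cS\tau=\gamma\,\cS^0,\qquad\cS'\tau'=\gamma'\cS^0\qquad\text{on }V^{\mu^0}.$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{rank one} to the factors of $\tau$ and $\tau'$, from left to right. For $t\in\Sigma$ put $m=a_{j_0}-a_t$ and $m'=a_t-a_{i_0}$. The factor of $\tau$ that moves $a_{j_0}$ past $a_t$ has $r^*=t$, and it changes the exponent $k+m$ to $k$. The factor of $\tau'$ that moves $a_{i_0}$ past $a_t$ has $r^*=t-1$, and it changes $k+m'$ to $k$. In each case the one remaining exponent is already $k$. So the identities hold with $\gamma=\prod_t\gamma_t$ and $\gamma'=\prod_t\gamma'_t$, where
$$\gamma_t=(-1)^{a_t}\mathbf J(-m,k+m),\qquad\gamma'_t=(-1)^{a_{i_0}}\mathbf J(-m',k+m').$$
The binomial theorem gives $\mathbf J(-m,k+m)\equiv(-1)^{m+1}\binom{k+m}m$ modulo $p$, which is a unit. We have $k+m=p-1-m'+d$ and $m'!\,(p-1-m')!\equiv(-1)^{m'+1}$. These, and the same formulas with $m$ and $m'$ exchanged, give
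$$\gamma_t\equiv\frac{(-1)^{a_t+m+m'}}{k!\,m!\,m'!}\prod_{j=0}^{d-1}(j-m'),\qquad
\gamma'_t\equiv\frac{(-1)^{a_{i_0}+m+m'}}{k!\,m!\,m'!}\prod_{j=0}^{d-1}(j-m).$$
Hence $\gamma'/\gamma\equiv\varepsilon\cP$.
\end{proof}

\subsection{Proof of Theorem~\ref{identity}}\label{proof identity}
Realize $\Pi=\Pi_\phi$ by induction from the Borel subgroup $B_LN^-$, with the $\psi_i$ in the order given by $\mu^0$. Then
$$\Pi=\Ind_{P^-(\Q_p)}^{G(\Q_p)}\Pi_L,\qquad\Pi_L=\Ind_{B_L(\Q_p)}^{L(\Q_p)}\chi,\qquad\chi_t=\psi_{\sigma(t)}|\cdot|^{w_L(t)},$$
where $\sigma$ reverses $\Sigma$ and fixes the other indices. Let $z_\Sigma$ be the diagonal matrix with entries $p$ in the positions $\Sigma$ and $1$ elsewhere. Then $\chi(z_\Sigma)=C(\phi)$.

Put $I_L(1)=I(1)\cap L(\Q_p)$, and let $\nu\in\{\mu^0,\mu,\mu'\}$. By the Bruhat decomposition, $\Pi^{I(1),\nu}$ and $\Pi_L^{I_L(1),\nu}$ are lines. The first consists of functions supported on $P^-(\Q_p)N(\Z_p)$, and evaluation at $1$ identifies it with the second. Evaluation is $L(\Q_p)$-equivariant and factors as
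$$\Pi^{I(1),\nu}\longrightarrow(\Pi_{N^-(\Q_p)})^{I_L(1),\nu}\longrightarrow\Pi_L^{I_L(1),\nu}.$$
The first map is surjective by Jacquet's lemma \cite[Theorem 3.3.3]{Cas}. So both maps are bijective.

Let $f\in\Pi_L^{I_L(1),\mu^0}$ be the function supported on $B_L(\Q_p)I_L(1)$ with $f(1)=1$. Put $w_1=s_{i_0-2}\cdots s_{j_0}$ and $w_2=s_{j_0+1}\cdots s_{i_0-1}$. These words are reduced, so $\tau=\sum uw_1$, with $u$ running over $(U\cap w_1U^-w_1^{-1})(\F_p)$, and similarly for $\tau'$ and $w_2$. Only $u=1$ contributes to the values at $w_1^{-1}$ and $w_2^{-1}$, so
$$(\tau f)(w_1^{-1})=(\tau'f)(w_2^{-1})=1.$$
The matrix $\Xi$ equals $w_2z_\Sigma w_1^{-1}$. It normalizes $I_L(1)$ and carries the $\mu$-line to the $\mu'$-line. Since $(\Xi\tau f)(w_2^{-1})=(\tau f)(z_\Sigma w_1^{-1})=C(\phi)$, we get
$$\Xi\,\tau f=C(\phi)\,\tau'f.$$
As $\tau f\neq0$, we can write $x=\tau x_0$ with $x_0\in\Pi^{I(1),\mu^0}$. Put $x'=C(\phi)\tau'x_0$. Then $x'$ and $\Xi x$ have the same image in $\Pi_L$, and hence in $\Pi_{N^-(\Q_p)}$. Proposition~\ref{reduction} gives $\cS'x'=\delta C(\phi)\cS x$ with $\delta=\gamma'/\gamma$.\qed

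\subsection{A non-vanishing criterion in characteristic $p$}
For $\underline k=(k_0,\dots,k_{n-2})$ with $0\leq k_i\leq p-2$, put
$$R_{\underline k}=\sum_{u\in U(\F_p)}\Big(\prod_iu_{i,i+1}^{k_i}\Big)u\in\F_p[U(\F_p)],$$
where $0^0=1$. For $m<p$, the translates of the function $y^m$ on $\F_p$ span the polynomials of degree at most $m$. Hence
\begin{equation}\label{lower}
R_{\underline k'}\in\F_p[U(\F_p)]\,R_{\underline k}\qquad\text{if }0\leq k_i'\leq k_i\text{ for all }i.
\end{equation}
Call a weight \emph{$m$-spaced} if the differences between its entries all have distance at least $m$ from $p\Z$.

\begin{prop}\label{criterion}
Let $\kappa$ be a $p$-restricted weight and $\beta=\sum_ik_i\alpha_i$. Assume that $\kappa+\eta$ is $n$-spaced and that $\kappa+\beta+\eta$ is congruent modulo $p$ to a permutation of $\kappa+\eta$. Let $V$ be an $\F[G(\F_p)]$-module generated by $x\in V^{U^-(\F_p),\kappa+\beta}$. If $F(\kappa)\in\JH(V)$, then $R_{\underline k}x\neq0$.
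\end{prop}

The proof takes two lemmas, in which $\kappa$ and $\beta$ are as in the proposition. Put
$$\zeta=(p-1)(\eta-w_0\eta)=(p-1)\sum_{i<j}(\epsilon_i-\epsilon_j).$$
We use two classical facts.
\begin{itemize}
\item The Steinberg module $\St=F((p-1)\eta)$ equals the dual Weyl module $H^0((p-1)\eta)$ and is injective over $\F[G(\F_p)]$. The vectors killed by $\fn$ form its highest weight line, and those killed by $\fn^-$ form its lowest weight line (\cite[II.3]{Jan}, \cite[Chapter 9]{Hum}).
\item The Capelli determinant is a polynomial in $X$ whose coefficients are $\GL_n$-invariant elements of the enveloping algebra of $\mathfrak{gl}_n(\Z)$. It acts by $\prod_i(X+\nu_i+\eta_i)$ on any vector of weight $\nu$ killed by $\fn$ (\cite{CaL}, \cite{HU}).
\end{itemize}
The module $Q$ below comes from the standard construction of injective hulls \cite[II.11]{Jan}. Passing from $U(\F_p)$ to its Lie algebra by leading terms is in the spirit of \cite{LN}.

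\begin{lemm}\label{injective}
There is a finite-dimensional algebraic representation $Q$ of $G$ over $\F$ which contains $F(\kappa)$, is injective over $\F[G(\F_p)]$, and has the following properties.
\begin{enumerate}
\item Every non-zero weight vector killed by $\fn$ has weight $\geq\kappa$.
\item Every $x\in Q^{U^-(\F_p),\kappa+\beta}$ has weight $\kappa+\beta-\zeta$ and is killed by $\fn^-$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Y$ be the simple module with lowest weight $\nu_0=\kappa-(p-1)\eta$. The highest weight of $F(\kappa)\otimes Y^\vee$ is $(p-1)\eta$, so this module has a non-zero map to $\St$. Hence $F(\kappa)\subseteq\St\otimes Y$. Let $Q$ be the generalized eigenspace of the Capelli elements in $\St\otimes Y$ that contains $F(\kappa)$. It is a direct summand, so it is injective over $\F[G(\F_p)]$. All its weights are $\geq\kappa-\zeta$.

Let a weight vector $\sum_j b_j\otimes y_j$ be killed by $\fn$, where the $y_j$ are independent weight vectors of $Y$ and $b_j\neq0$. If $y_j$ has minimal weight among them, then $\fn b_j=0$. So the weight of the vector is $(p-1)\eta+\nu_1$ for a weight $\nu_1$ of $Y$. This proves (1). Likewise, a weight vector killed by $\fn^-$ has weight $(p-1)w_0\eta+\nu_1$ for a weight $\nu_1$ of $Y$.

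For (2), decompose $x\neq0$ into weight components. Their weights are congruent to $\kappa+\beta$ modulo $p-1$. Let $\nu$ be maximal among them, and write
$$\nu=\kappa+\beta-\zeta+(p-1)\xi.$$
For $i>j$, the element $1+yE_{ij}$ acts as $\sum_my^mE_{ij}^{(m)}$, where the $E_{ij}^{(m)}$ are the divided powers. It fixes $x$ for $y\in\F_p$. Multiplying by $y^{-1}$ and summing over $y\neq0$ gives
$$\big(E_{ij}+E_{ij}^{(p)}+E_{ij}^{(2p-1)}+\cdots\big)x=0.$$
By maximality of $\nu$, the component of weight $\nu+\epsilon_i-\epsilon_j$ of this equation is $E_{ij}x_\nu=0$. So $\fn^-x_\nu=0$.

By the second paragraph, $\beta+(p-1)\xi=\nu_1-\nu_0$ for a weight $\nu_1$ of $Y$. The entries of $\nu_1$ lie between the smallest and the largest entry of $\nu_0$, and these differ by at most $(n-1)(p-1)$. Since $|\beta_i|\leq p-2$, we get $|\xi_i|\leq n-1$.

Next, $w_0x_\nu\in Q$ is killed by $\fn$. So the Capelli determinant shows that
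$$\nu+w_0\eta\equiv\kappa+\beta+\eta-\xi\pmod p$$
is a permutation of $\kappa+\eta$ modulo $p$. The same is true of $\kappa+\beta+\eta$. Hence each $\xi_i$ is congruent to a difference of two entries of $\kappa+\eta$. As $\kappa+\eta$ is $n$-spaced, $\xi=0$.

Any weight occurring in $x$ is therefore of the form $\kappa+\beta-\zeta-(p-1)\sum m_i\alpha_i$ with integers $m_i\geq0$. It is also $\geq\kappa-\zeta$, so $(p-1)m_i\leq k_i\leq p-2$. Thus all $m_i$ vanish, and $x=x_\nu$.
\end{proof}

The second lemma was suggested by a feature of Shapovalov's singular vectors in Verma modules \cite{Sha}: they involve the monomial in the simple root vectors with non-zero coefficient.

\begin{lemm}\label{leading}
If $x\in Q$ is non-zero, has weight $\kappa+\beta-\zeta$ and is killed by $\fn^-$, then $R_{\underline k}x\neq0$.
\end{lemm}

\begin{proof}
The map $\Psi:U\to Q$, $u\mapsto ux$, is a polynomial in the entries $u_{ij}$ with $i<j$. For a family $J=(J_{ij})_{i<j}$ of non-negative integers, let $y_J$ be the coefficient of $\prod u_{ij}^{p-1-J_{ij}}$ in $\Psi$. It has weight $\kappa+\beta-\langle J\rangle$, where $\langle J\rangle=\sum J_{ij}(\epsilon_i-\epsilon_j)$. Let $\mathbf e_{ij}$ be the family with a single entry $1$ at $(i,j)$, and put $\partial_{ij}=\partial/\partial u_{ij}$.

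\emph{Step 1: the action of the Lie algebra.} The vector $E_{i,i+1}\Psi(u)$ is the derivative of $\Psi$ at $u$ in the direction $E_{i,i+1}u$. For $f=E_{i+1,i}$ and $H=E_{ii}-E_{i+1,i+1}$ we have $u^{-1}fu=f-u_{i,i+1}H+Z$ with $Z\in\fn$. Here $fx=0$ and $Hx\in\F x$. Also $uZx$ is the derivative of $\Psi$ in the direction $uZ=fu-uf+u_{i,i+1}uH$. Therefore
\begin{align*}
E_{i,i+1}\Psi&=\Big(\partial_{i,i+1}+\sum_{l>i+1}u_{i+1,l}\,\partial_{il}\Big)\Psi,\\
E_{i+1,i}\Psi&=\Big(\sum_{l>i+1}u_{il}\,\partial_{i+1,l}-\sum_{h<i}u_{h,i+1}\,\partial_{hi}+u_{i,i+1}\Theta\Big)\Psi,
\end{align*}
where $\Theta$ multiplies each monomial by a scalar. If all $J_{ij}\leq p-1$, comparing coefficients gives
\begin{align}
E_{i,i+1}\,y_J&=-J_{i,i+1}\,y_{J-\mathbf e_{i,i+1}}-\sum_{l>i+1}J_{il}\,y_{J-\mathbf e_{il}+\mathbf e_{i+1,l}},\label{up}\\
E_{i+1,i}\,y_J&=\sum_{h<i}J_{hi}\,y_{J-\mathbf e_{hi}+\mathbf e_{h,i+1}}-\sum_{l>i+1}J_{i+1,l}\,y_{J-\mathbf e_{i+1,l}+\mathbf e_{il}}+c\,y_{J+\mathbf e_{i,i+1}}\label{down}
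\end{align}
for some $c\in\F$. Terms whose index has a negative entry have coefficient zero.

\emph{Step 2: a minimal coefficient.} Put $|J|_j=\sum_l(l-j)J_{jl}$ and $|J|=\sum_j|J|_j$. Some $y_J$ is non-zero, because the constant term of $\Psi$ is $x$. Among such $J$, choose one for which
$$(|J|,\ |J|_0,\ |J|_1,\ \dots,\ |J|_{n-2})$$
is lexicographically least. By \eqref{up}, $y_J$ is killed by $\fn$. So $\langle J\rangle\leq\beta$ by Lemma~\ref{injective}(1).

We claim that $J_{jl}=0$ whenever $l\geq j+2$. If not, let $j$ be the first row where this fails, say $J_{j,i+1}>0$ with $i>j$. Put $J'=J-\mathbf e_{j,i+1}+\mathbf e_{ji}$. Then $|J'|=|J|-1$, so $y_{J'}=0$. The coefficient of $\alpha_j$ in $\langle J\rangle\leq\beta$ gives
$$1\leq J'_{ji}\leq J_{ji}+J_{j,i+1}\leq k_j<p.$$
Apply \eqref{down} to $J'$. The terms with $h<j$ vanish, since $J'_{hi}=0$ by the choice of $j$. The term with $h=j$ is $J'_{ji}\,y_J\neq0$. Every other term involves a family $J''$ that differs from $J'$ only in rows after $j$. It satisfies $|J''|=|J|$, $|J''|_h=|J|_h$ for $h<j$, and $|J''|_j<|J|_j$. So $y_{J''}=0$. This contradicts $y_{J'}=0$ and proves the claim.

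\emph{Step 3: the Jacobi sum.} Put $k'_i=J_{i,i+1}$, so that $k_i'\leq k_i$. By the claim,
$$R_{\underline k'}x=\sum_{u\in U(\F_p)}\Big(\prod_{i<j}u_{ij}^{J_{ij}}\Big)\Psi(u).$$
For $m\geq0$, the sum $\sum_{y\in\F_p}y^m$ is $-1$ if $m$ is a positive multiple of $p-1$, and is $0$ otherwise. All $J_{ij}$ are at most $p-2$. Hence $R_{\underline k'}x$ is $\pm y_J$ plus terms of strictly higher weight, and so it is non-zero. By \eqref{lower}, $R_{\underline k}x\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Since $Q$ is injective and contains $F(\kappa)$, there is a non-zero $G(\F_p)$-map $V\to Q$. The image of the generator $x$ is non-zero. Apply Lemma~\ref{injective}(2) and Lemma~\ref{leading} to it.
\end{proof}

\subsection{Proof of Theorem~\ref{nonvanishing}}\label{proof nonvanishing}
In this proof, groups stand for their $\F_p$-points. We treat $\cS$; the argument for $\cS'$ is the same, with $\mu'$ and $\tau'$ in place of $\mu$ and $\tau$.

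Let $\pi_\nu=\F[L]\otimes_{\F[B_L]}\nu$, with generator $1_\nu$, and put
$$X=\pi_\mu/\F[L]\,\cS1_\mu,\qquad X^0=\pi_{\mu^0}/\F[L]\,\cS^01_{\mu^0}.$$
By Proposition~\ref{reduction}, the map $\pi_\mu\to\pi_{\mu^0}$ with $1_\mu\mapsto\tau1_{\mu^0}$ sends $\F[L]\cS1_\mu$ onto $\F[L]\cS^01_{\mu^0}$. The two principal series have the same Brauer character. Hence $\JH(X)\subseteq\JH(X^0)$.

Suppose that $\cS x=0$. Then $V$ is a quotient of $\F[G]\otimes_{\F[P]}X$. Induction from $P$ and induction from $P^-$ give the same Brauer character, since transposition exchanges $P$ and $P^-$ and preserves the conjugacy classes of $G$ and of $L$. Therefore
$$\JH(V)\subseteq\JH(V^0),\qquad\text{where }V^0=\F[G]\otimes_{\F[P^-]}X^0.$$
The module $V^0$ is generated by $y=1\otimes w_L1_{\mu^0}$, which is fixed by $U^-$ and has character $w_L\mu^0=\lambda$. Let $k_t=k$ for $j_0\leq t<i_0$, and $k_t=0$ otherwise. As $U=NU_L$,
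$$R_{\underline k}\,y=\sum_{u\in N}u\otimes\cS^01_{\mu^0}=0.$$
By \eqref{lower}, also $R_{\underline0}\,y=0$. We now apply Proposition~\ref{criterion} to $V^0$ twice.

First take $\kappa=\mu^\square=a-d\theta$ and $\beta=k\theta$. The definition of $k$ gives $\kappa+\beta=\lambda+(p-1)\theta$ and $\langle\kappa+\eta,\theta^\vee\rangle=p-k$. So modulo $p$, the weight $\kappa+\beta+\eta$ is the reflection of $\kappa+\eta$ in $\theta$.

Next take $\beta=0$ and the $p$-restricted representative $\kappa=\lambda+(p-1)\xi$ of $\lambda$. Here $\xi_i$ is $1$ for $i\leq j_0$, is $0$ for $i\in\Sigma$, and is $-1$ for $i\geq i_0$.

In the two cases, $\kappa+\eta$ is congruent modulo $p$ to $a+(\eta-d\theta)$ and to $\lambda+(\eta-\xi)$. The vectors in parentheses have entries in $[0,n-1]$, and $a$ and $\lambda$ are $(2n-1)$-spaced by \eqref{gen}. So $\kappa+\eta$ is $n$-spaced. Proposition~\ref{criterion} shows that neither $F(\mu^\square)$ nor $F(\lambda)$ lies in $\JH(V^0)$, which contradicts the hypothesis on $V$.\qed

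\section{Mod $p$ local-global compatibility}

In this section we combine the three local theorems.

\subsection{Algebraic automorphic forms}\label{forms}
Let $F^+$ be the maximal totally real subfield of $F$, and assume that $F/F^+$ is unramified at all finite places. Fix the following data, as in \cite[\S7]{EGH} and \cite[\S4]{HLM}:
\begin{itemize}
\item a totally definite unitary group in $n$ variables over $F^+$, split by $F$ and quasi-split at the finite places;
\item a sufficiently small level $\cU=\cU^w\times G(\Z_p)$, unramified above $p$, where the second factor is at the place below $w$;
\item a Serre weight $V'$ in the lowest alcove at the other places above $p$, with its algebraic lift $\widetilde V'$ over $\cO$;
\item the Hecke algebra at a cofinite set of good split places, with the maximal ideal $\fm$ attached to $\rbar$.
\end{itemize}
Write $S(\cU,W)$ for the algebraic automorphic forms of level $\cU$ with coefficients in $W$. Put
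$$M=\varinjlim_{\cU_w}S(\cU^w\cU_w,\widetilde V')_\fm,\qquad M_\F=M/\varpi,\qquad M_E=M[1/p].$$
The set $W_w(\rbar)$ consists of the Serre weights $\sigma$ at $w$ such that $S(\cU,\sigma\otimes V'')_\fm\neq0$ for some level $\cU$ and some Serre weight $V''$ at the other places. As in \cite[\S5.7]{PQ}, the data defining $M$ are chosen so that $S(\cU,F(\mu^\square)^\vee\otimes V')_\fm\neq0$. We use two standard facts.

\begin{enumerate}
\item[(A)] The module $M$ is torsion-free, and its invariants under compact open subgroups are finite over $\cO$. On finite-dimensional smooth representations, $\Hom_{G(\Z_p)}(\sigma,M_\F)=S(\cU,\sigma^\vee\otimes V')_\fm$ is an exact functor of $\sigma$. Moreover $M^{I(1),\nu}/\varpi=M_\F^{I(1),\nu}$. These hold because $\cU$ is sufficiently small \cite[\S\S7.1, 7.4]{EGH}.
\item[(B)] The space $M\otimes_\cO\overline\Q_p$ is a direct sum of irreducible representations $\Pi$ of $G(\Q_p)$, on each of which the Hecke algebra acts by a character. This character determines a de Rham lift $\rho$ of $\rhobar_0$ with Hodge--Tate weights $0,\dots,-(n-1)$, and
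$$\mathrm{WD}(\rho^\vee)^{\mathrm{F\text{-}ss}}\cong\mathrm{rec}\big(\Pi\otimes|\det|^{\frac{1-n}2}\big).$$
This is classical local-global compatibility \cite[Lemma 7.1.6 and Theorem 7.2.1]{EGH}.
\end{enumerate}
We take $E$ so large that the finitely many $\Pi$ with $\Pi^{I(1)}\neq0$ are defined over it, together with their Hecke characters and lifts $\rho$. If $\Pi^{I(1),\mu}\neq0$, then $\Pi$ is a constituent of a principal series whose inducing character restricts to $\mu$ (cf.\ \cite[Proposition 2.4.1]{EGH}). So $\Pi\cong\Pi_\phi$ for some $\phi$. By (B), $\rho$ is then a lift of type $a$ with Frobenius eigenvalues $\phi_i$.

\subsection{Proof of Theorem~\ref{main}}
Let $0\neq x\in M_\F^{I(1),\mu}$. The $G(\Z_p)$-module that it generates is a quotient of $\pi$. By (A) and \eqref{weights}, each of its simple submodules is $F(\mu^\square)$ or $F(\lambda)$. The same holds for $\mu'$, whose principal series has the same constituents. By Theorem~\ref{nonvanishing},
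\begin{equation}\label{inj}
\cS\text{ is injective on }M_\F^{I(1),\mu},\qquad\cS'\text{ is injective on }M_\F^{I(1),\mu'}.
\end{equation}

By \eqref{weights}, $F(\mu^\square)\in\JH(\pi)$. So $M^{I(1),\mu}/\varpi=\Hom_{G(\Z_p)}(\pi,M_\F)$ is non-zero by (A). Any Hecke eigenvector in $M^{I(1),\mu}$ that is not divisible by $\varpi$ reduces to a primitive vector.

Now let $x$ be primitive, with lift $\widehat x\in M^{I(1),\mu}[\fp]$. By (B), $M_E[\fp]$ is a sum of copies of a single $\Pi_\phi$. Since $\Pi_\phi^{I(1),\mu}$ is a line, $\widehat x$ generates one copy. Theorem~\ref{identity} gives $\widehat x'\in M_E^{I(1),\mu'}[\fp]$ which has the same image as $\Xi\widehat x$ in $(M_E)_{N^-(\Q_p)}$ and satisfies
\begin{equation}\label{char0}
\cS'\widehat x'=\delta\,C(\phi)\,\cS\widehat x.
\end{equation}
By Theorem~\ref{galois}, $\delta C(\phi)$ is a unit with reduction $\varepsilon\cP\cdot\FL^{i_0,j_0}(\rhobar_0)$. By \eqref{inj}, the right side of \eqref{char0} therefore lies in $M\setminus\varpi M$.

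Choose $s\in\Z$ with $\varpi^s\widehat x'\in M\setminus\varpi M$. By \eqref{inj} again, $\varpi^s\cS'\widehat x'\in M\setminus\varpi M$. Hence $s=0$. The reduction $x'$ of $\widehat x'$ is killed by $\fm=(\fp,\varpi)$ and is connected to $x$. Reducing \eqref{char0} modulo $\varpi$ gives the theorem.\qed

\subsection{Proof of Corollary~\ref{determines}}
We use Emerton's Hecke action \cite{Eme}. Put $N_0=N(\Z_p)$. For $g\in L(\Q_p)$ with $gN_0g^{-1}\subseteq N_0$, let $h_g=\sum_{u\in N_0/gN_0g^{-1}}ug$ act on $N_0$-invariants. Consider the $N_0$-invariant functions in $\Ind_{P^-(\Q_p)}^{G(\Q_p)}\Pi_L$ supported on $P^-(\Q_p)N_0$. They are stable under $h_g$, and evaluation at $1$ identifies them with $\Pi_L$. Under this identification $h_g$ becomes $g$, since only $u=1$ contributes at the identity. Put $z_t=\diag(p1_t,1_{n-t})$.

\emph{The diagonal characters} (cf.\ \cite{GG,BH}). Let $\nu$ have distinct entries modulo $p-1$. Let $U_t$ be the operator $h_{z_t}$ formed with $B$ in place of $P$. For $\Pi$ as in (B), it acts on $\Pi^{I(1),\nu}$ by $\prod_{i<t}p^{-i}\phi_i$, where $\phi_i$ is now the eigenvalue on the $\tom^{\nu_i}$-line.

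Suppose that $U_1,\dots,U_n$ have a common eigenvector in $\Pi(\rbar)^{I(1),\nu}$ with non-zero eigenvalues. These eigenvalues lift to some $\Pi$, for which all $p^{-i}\phi_i$ are units. For every $t$, the first $t$ lines of $\mathrm{D}_{\mathrm{cris}}(\rho^\vee|_{G_K})$ then span a weakly admissible submodule. So $\rho$ is upper-triangular, and the reductions of its diagonal characters are determined by $\nu$ and the given eigenvalues. They are the $\overline\chi_i$, in order, because $\rhobar_0$ is uniserial. By Remark~\ref{principal}, such an eigenvector exists for $\nu=\mu^\square$. Thus $\Pi(\rbar)$ determines the $\overline\chi_i$. It therefore determines the $\Phi_{ii}$, and the $c_i$ up to adding a common multiple of $p-1$.

\emph{The parameters.} Fix $(i_0,j_0)$ and put $h=h_{z_{j_0}\Xi}$. In the notation of Section~\ref{proof identity}, $hx=\chi(z_{j_0})x'$, and $\chi(z_{j_0})=\prod_{i<j_0}p^{-i}\phi_i$. Hence $\cS'h=\cS D$ on $M_E^{I(1),\mu}$ for a diagonalizable operator $D$. By Theorem~\ref{galois} and Remark~\ref{principal}, all eigenvalues of $D$ reduce to
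$$c=\varepsilon\cP\cdot\FL^{i_0,j_0}(\rhobar_0)\prod_{i<j_0}\Phi_{ii}.$$
By \eqref{inj}, $D$ preserves $M^{I(1),\mu}$, and $\cS'h-c'\cS$ is injective on $M_\F^{I(1),\mu}$ for every $c'\neq c$ in $\F$. For $c'=c$ it kills the primitive vectors. So $c$ is the only scalar for which this map has a kernel in $\Pi(\rbar)^{I(1),\mu}$. Thus $\Pi(\rbar)$ determines $\FL^{i_0,j_0}(\rhobar_0)$.

\emph{The matrix $\Phi$.} Since $\rhobar_0$ is maximally non-split, we may rescale the basis so that all $\Phi_{i,i+1}=1$. Expanding $\det\Phi'$ shows that
$$\Phi_{j_0i_0}\Big(\FL^{i_0,j_0}(\rhobar_0)-\prod_{t\in\Sigma}\Phi_{tt}\Big)$$
is a fixed polynomial in entries of $\Phi$ closer to the diagonal. The second factor is non-zero by assumption. By induction on $i_0-j_0$ we recover $\Phi$, and hence $\rhobar_0$.\qed

\end{document}
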